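\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\cp}{\mathbb{CP}^1}

\begin{document}

\title[Homologous Symplectic Tori and Their Meridians]{Homologous Symplectic
Tori in a $K3$--Surface\\ and the Orders of Their Meridians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Etg\"u and Park used Seiberg-Witten theory to find infinitely many
non-isotopic symplectic tori in each of the homology classes
$q[F]+m[R]$ of the $K3$--surface, where $q,m\geq 1$ and
$(q,m)\neq(1,1)$. We give a short proof of their theorem based on van
Kampen's theorem and a pair of $2\times 2$ matrices. It includes the
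case $(q,m)=(1,1)$, and it yields tori that differ even up to
homeomorphism of the ambient manifold.
\end{abstract}

\maketitle


\section{Introduction}

Homologous smooth curves in a complex surface fall into finitely many
isotopy classes. Fintushel and Stern \cite{fs} discovered that
symplectic tori obey no such rule. Their examples, and those of
\cite{ep1} and \cite{fs:tori} obtained by braiding copies of a single
torus, lie in divisible homology classes. Etg\"u and Park
\cite{ep:k3} reached infinitely many primitive classes of the
$K3$--surface $E(2)$. If $F$ is a fiber and $R$ is a rim torus, they
proved that $q[F]+m[R]$ contains infinitely many non-isotopic
symplectic tori whenever $q,m\geq 1$ and $(q,m)\neq(1,1)$. Here we
give an elementary proof of this theorem.

In \cite{ep:k3} one sums a copy of $E(1)$ along each torus, expresses
the Seiberg-Witten invariant of the sum as a three-variable Alexander
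polynomial by means of gluing formulas, and computes this polynomial.
The later treatments of the method in \cite{fs:tori} and
\cite{vidussi} lighten the computations but rely on the same gauge
theory. We keep from \cite{ep:k3} the shape of the tori, a circle times
a closed braid, and the idea of perturbing the symplectic form. Our
invariant, however, is just the \emph{order of the meridian}\/ in the
fundamental group of the complement. The main point is to choose the
group before the braid. Fix a torus knot in $S^1\times\cp$ and delete
two sections that miss it. The resulting group is the knot group
modulo the two sections, and the sections can be taken to spell any
two words of degree one. If the words differ by the $k$-th power of a
meridian, then that power is killed.

Fundamental groups have been used in such problems before: by Smith
\cite{smith} in non-simply-connected manifolds, by Auckly
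\cite{auckly} for Lagrangian tori, and by Park, Poddar and Vidussi
\cite{ppv} in higher genus. The closest precedent is the note
\cite{ep:note} of Etg\"u and Park. It distinguishes symplectic tori in
the knot surgery manifolds $E(n)_K$, for nontrivial fibered knots $K$,
by groups of Dehn surgeries on $K$. It also shows that fundamental
groups fail to distinguish the tori in some other constructions.
Kim and Ruberman \cite{kr} and Hughes and Ruberman \cite{hr} realize
prescribed groups (among them $PSL_2(\ff_p)$, in \cite{hr}) by surface
complements, in ambient manifolds built for the purpose.

Section~\ref{sec:main} records the two facts about $E(2)$ that we need
and states the theorem. Section~\ref{sec:tori} turns closed braids
into symplectic tori, Section~\ref{sec:braids} constructs the braids,
and Section~\ref{sec:order} tells the tori apart. The final section
concerns other fiber sums.


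\section{The $K3$--Surface as a Fiber Sum and the Main Result}
\label{sec:main}

Write the fiber sum $E(2)=E(1)\#_F E(1)$ as
\[
E(2)\,=\,X_1\cup Y\cup X_2,\qquad Y=F\times\mathbb{A}.
\]
Here $\mathbb{A}$ is a closed annulus, and $X_1,X_2$ are copies of the
fiber exterior $E(1)\setminus\nu F$, glued to the two boundary
components of $Y$. Let $x,y$ be angular coordinates on the circles of
$F=C_1\times C_2$, and let $(r,\theta)$ be polar coordinates on
$\mathbb{A}$, with $0<r_0\leq r\leq r_1$. The \emph{rim torus}\/ $R_i$
is the product of $C_i$ with a $\theta$-circle. We orient $F$, $R_1$
and $R_2$ by $dx\wedge dy$, $dx\wedge d\theta$ and $dy\wedge d\theta$.
Only the following standard properties will be used.
\begin{enumerate}
\item[(P1)] $X_1$ and $X_2$ are simply-connected.
\item[(P2)] There is a symplectic form $\omega_f$ with
$\omega_f|_Y=dx\wedge dy+r\,dr\wedge d\theta$.
\end{enumerate}
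For (P1), note that $\pi_1(E(1))=1$, so $\pi_1(X_j)$ is normally
generated by a meridian of $F$, and this meridian bounds a disk in a
section. Property (P2) comes from Gompf's symplectic sum construction
\cite[\S1]{gompf}, which glues product symplectic neighborhoods
$F\times D^2$ of the two fibers along $F\times\mathbb{A}$. We fix any
form satisfying (P2), for instance the one called $\omega_f$ in
\cite{ep:k3}.

\begin{theorem}\label{theorem:main}
Arbitrarily close to $\omega_f$ there is a symplectic form on $E(2)$
with the following property. For all positive integers $q,m$ and each
$i\in\{1,2\}$, the class $q[F]+m[R_i]$ contains infinitely many
symplectic tori, no two of which are related by a homeomorphism of
$E(2)$. In particular, no two of them are isotopic. When $q\geq 3$,
such tori also exist for $\omega_f$ itself.
\end{theorem}

\begin{remark}
This contains the main result of \cite{ep:k3} (Theorem~2.1 there),
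which asserts non-isotopy for $(q,m)\neq(1,1)$ and does not prescribe
the symplectic form. The proof in \cite{ep:k3} works with $\omega_f$
when $q\geq2$ and with a small perturbation when $q=1$. Here a single
perturbation serves all the classes at once; for $q=2$ we make no
claim about the unperturbed form.
\end{remark}


\section{Symplectic Tori in $E(2)$ from Closed Braids}
\label{sec:tori}

We begin with a perturbation of the kind used in
\cite[Lemma~1.6]{gompf} and \cite{ep:k3}.

\begin{lemma}\label{lemma:form}
The $2$-form $(dx+dy)\wedge d\theta$ on $Y$ extends to a closed
$2$-form $\Omega$ on $E(2)$.
\end{lemma}

\begin{proof}
By excision, Lefschetz duality and (P1),
\[
H^3(E(2),Y;\rr)\cong H_1(X_1;\rr)\oplus H_1(X_2;\rr)=0 .
\]
Hence $H^2(E(2);\rr)\to H^2(Y;\rr)$ is onto, and some closed form
$\Omega'$ on $E(2)$ restricts to $(dx+dy)\wedge d\theta+d\lambda$ on
$Y$. Extend the $1$-form $\lambda$ smoothly to $E(2)$ and put
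$\Omega=\Omega'-d\lambda$.
\end{proof}

By compactness, $\omega_s:=\omega_f+s\,\Omega$ is symplectic when
$|s|$ is small. On $Y$ we have
\begin{equation}\label{eq:contraction}
\omega_s(\partial_x,\,\cdot\,)\,=\,dy+s\,d\theta ,
\end{equation}
and this is all we shall use about $\omega_s$. The same formula holds
in the coordinates $(x',y')=(y,-x)$, in which $F$ is oriented by
$dx'\wedge dy'$ and $R_2$ takes the place of $R_1$. It is therefore
enough to treat $i=1$.

Fix a small rational number $s=b/a$, where $a\geq1$ and $\gcd(a,b)=1$.
Choose integers $a',b'$ with $ab'-a'b=1$, and set
\[
N=aq+bm,\qquad L=a'q+b'm .
\]
\emph{We assume from now on that $N\geq3$.} For $s=1/a$ with $a\geq2$
this holds for all positive $q$ and $m$, and for $s=0$ it holds when
$q\geq 3$. So all cases of Theorem~\ref{theorem:main} are covered.

Write $Y=C_1\times M$, where $M=C_2\times\mathbb{A}$. The functions
\[
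t=e^{\sqrt{-1}\,(ay+b\theta)},\qquad
z=\frac{r-r_0}{r_1-r}\;e^{\sqrt{-1}\,(a'y+b'\theta)}
\]
identify the interior of $M$ with $S^1\times\cc^*$, which we regard as
a subset of $S^1\times\cp$.

\begin{definition}
A \emph{closed braid of type}\/ $(N,L)$ is a smooth oriented knot
$\gamma\subset S^1\times\cc^*$ along which $\arg t$ has positive
derivative, $t$ has winding number $N$, and $z$ has winding number
$L$. Its associated torus is $T_\gamma:=C_1\times\gamma\subset Y$.
\end{definition}

Below, $\langle\!\langle\,\cdot\,\rangle\!\rangle$ denotes normal
closure. A meridian of a knot or of a torus is well defined, in the
fundamental group of the complement, up to conjugation and inversion.

\begin{lemma}\label{lemma:torus}
If $\gamma$ is a closed braid of type $(N,L)$, then $T_\gamma$ is
symplectic for $\omega_s$ and represents $q[F]+m[R_1]$. Moreover there
is an isomorphism, preserving meridians,
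\[
\pi_1(E(2)\setminus T_\gamma)\,\cong\,
\pi_1\big((S^1\times\cp)\setminus\gamma\big)\big/
\langle\!\langle\, S^1\times\{0\},\;S^1\times\{\infty\}\,\rangle\!\rangle .
\]
\end{lemma}

\begin{proof}
By (\ref{eq:contraction}),
$\omega_s(\partial_x,\dot\gamma)=a^{-1}\,d(\arg t)(\dot\gamma)>0$, so
$T_\gamma$ is symplectic. The definition of $(N,L)$ and the equation
$ab'-a'b=1$ show that $\gamma$ winds $q$ times in $y$ and $m$ times in
$\theta$. Thus $[T_\gamma]=q[F]+m[R_1]$.

By (P1) and van Kampen's theorem, the effect of gluing $X_1$ and $X_2$
to $Y\setminus T_\gamma=C_1\times(M\setminus\gamma)$ is to kill the
class of $C_1$ and the fundamental groups of the two boundary tori of
$M$. In $M\setminus\gamma$ these tori are parallel to
$\{|z|=\varepsilon\}$ and $\{|z|=1/\varepsilon\}$, for small
$\varepsilon>0$. Killing the circle $t=1$ on each of them amounts to
filling in $S^1\times\{0\}$ and $S^1\times\{\infty\}$. The remaining
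generators, the circles $z=\varepsilon$ and $z=1/\varepsilon$, are
then homotopic to $S^1\times\{0\}$ and $S^1\times\{\infty\}$.
\end{proof}


\section{Closed Braids Corresponding to Prescribed Relations}
\label{sec:braids}

All of our braids will be images of the single torus knot
\[
K=\{(z^N,z)\,:\,|z|=1\}\,\subset\, S^1\times\cp ,
\]
oriented by increasing $\arg z$. Let $W=(S^1\times\cp)\setminus K$.
The \emph{degree}\/ of a loop in $W$ is the winding number of $t$ along
it. The next lemma is the classical computation of a torus knot group.

\begin{lemma}\label{lemma:knot}
We have $\pi_1(W)=\langle u,v\mid u^N=v^N\rangle$, where $u$ and $v$
have degree one and $uv^{-1}$ is a meridian of $K$.
\end{lemma}

\begin{proof}
Take $(-1,1)$ as base point. Let $u$ and $v$ be the circles
$S^1\times\{0\}$ and $S^1\times\{\infty\}$, joined to the base point
along the arc $\{-1\}\times[0,\infty]$. The parts $|z|\leq1$ and
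$|z|\geq1$ of $W$ deformation retract radially onto these circles.
They meet in an open annulus whose core is parallel to $K$ and so has
degree $N$. Van Kampen's theorem gives the presentation. Cutting the
annulus $S^1\times[0,\infty]$ along the above arc gives a disk with
boundary $uv^{-1}$. This disk meets $K$ only at $(1,1)$, and does so
transversely.
\end{proof}

\begin{lemma}\label{lemma:braid}
Let $w\in\pi_1(W)$ have degree one, and let $k\equiv L\pmod N$. Then
there is a closed braid $\gamma$ of type $(N,L)$ such that
\[
\pi_1(E(2)\setminus T_\gamma)\,\cong\,
\langle\, u,v\mid u^N=v^N,\; w=1,\; (uv^{-1})^k=1\,\rangle ,
\]
with $uv^{-1}$ corresponding to a meridian of $T_\gamma$.
\end{lemma}

\begin{proof}
The set $W_0=\{(t,z)\in S^1\times\cc : z^N\neq t\}$ is the complement
of a circle in $W$, so $w$ lifts to an element
$\tilde w\in\pi_1(W_0)$. The function $z^N-t$ vanishes transversely
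along $K$, so we can choose a meridian $\mu\in\pi_1(W_0)$ of $K$ along
which it has winding number $1$.

The projection $t:W_0\to S^1$ is a fiber bundle. Hence every loop of
degree one in $W_0$ is freely homotopic to a section: lift a homotopy
from its projection to the identity of $S^1$. Choose smooth maps
$\alpha,\beta:S^1\to\cc$ whose graphs lie in $W_0$ and are freely
homotopic there to $\tilde w\mu^k$ and $\tilde w$, respectively. The
image of $\beta-\alpha$ has measure zero, so after adding a small
constant to $\alpha$ we may assume that $\alpha(t)\neq\beta(t)$ for all
$t$. Define
\[
g(t,z)=\frac{z-\alpha(t)}{z-\beta(t)},\qquad
\Phi(t,z)=\big(t,\;t^{(L-k)/N}\,g(t,z)\big).
\]
The map $\Phi$ is a M\"obius transformation on each sphere
$\{t\}\times\cp$, and thus a diffeomorphism of $S^1\times\cp$. It takes
the graphs of $\alpha$ and $\beta$ to $S^1\times\{0\}$ and
$S^1\times\{\infty\}$. Put $\gamma=\Phi(K)\subset S^1\times\cc^*$.

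Since $\Phi$ preserves $t$, only the second winding number of $\gamma$
has to be checked. We have
\[
\prod_{z^N=t}g(t,z)\,=\,\frac{\alpha(t)^N-t}{\beta(t)^N-t}\,.
\]
As $t$ goes once around $S^1$, the $N$ points $(t,z)$ on the left
together traverse $K$ once. So the winding number of the left side is
that of $g$ along $K$. The winding number of the right side is that of
$z^N-t$ along $\tilde w\mu^k$ minus that along $\tilde w$, which is
$k$. The second coordinate of $\gamma$ therefore winds $(L-k)+k=L$
times, and $\gamma$ has type $(N,L)$.

Finally, Lemma~\ref{lemma:torus} and $\Phi$ identify
$\pi_1(E(2)\setminus T_\gamma)$ with
\[
\pi_1(W)/\langle\!\langle w\mu^k,\,w\rangle\!\rangle\,=\,
\pi_1(W)/\langle\!\langle w,\,\mu^k\rangle\!\rangle ,
\]
preserving meridians. Now apply Lemma~\ref{lemma:knot}.
\end{proof}


\section{Non-Isotopy: The Order of the Meridian}
\label{sec:order}

Lemma~\ref{lemma:braid} bounds the order of the meridian from above.
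We now choose $w$ so as to bound it from below.

\begin{lemma}\label{lemma:matrices}
For every prime $p\equiv1\pmod{2N}$ there is a homomorphism
$\rho:\pi_1(W)\to PSL_2(\ff_p)$ such that $\rho(uv^{-1})$ has order $p$
and $\ker\rho$ contains an element $w$ of degree one.
\end{lemma}

\begin{proof}
Pick $\zeta\in\ff_p^*$ of order $2N$ and let $c=\zeta+\zeta^{-1}$.
Because $N\geq3$ we have $\zeta^4\neq1$, so $\zeta\neq\zeta^{-1}$ and
$c\neq0$. The matrices
\[
U=\begin{pmatrix}c&-1\\1&0\end{pmatrix},\qquad
V=\begin{pmatrix}-c&-1\\1&0\end{pmatrix}
\]
are diagonalizable, with eigenvalues $\zeta^{\pm1}$ and
$-\zeta^{\pm1}$ respectively. As $\zeta^N=-1$, both $U^N$ and $V^N$
lie in $\{\pm I\}$. Hence $u\mapsto U$, $v\mapsto V$ defines a
homomorphism $\rho$ to $PSL_2(\ff_p)$. We compute
\[
UV^{-1}=\begin{pmatrix}1&2c\\0&1\end{pmatrix},\qquad
V^{-1}U=\begin{pmatrix}1&0\\-2c&1\end{pmatrix}.
\]
Since $2c\neq0$, the element $\rho(uv^{-1})$ has order $p$, and each
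factor in
\[
U=\begin{pmatrix}1&c-1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\1&1\end{pmatrix}
\begin{pmatrix}1&-1\\0&1\end{pmatrix}
\]
is a power of $UV^{-1}$ or of $V^{-1}U$. Thus $\rho(u)=\rho(h)$ for a
word $h$ in $uv^{-1}$ and $v^{-1}u$. Such a word has degree zero, so we
may take $w=uh^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let $\ell\in\{1,\dots,N\}$ be congruent to $L$ modulo $N$. By
Dirichlet's theorem there are infinitely many primes
$p\equiv1\pmod{2N}$. For each of them, apply Lemma~\ref{lemma:braid}
with $k=p\ell\equiv L\pmod N$ and with the element $w$ of
Lemma~\ref{lemma:matrices}. Call the resulting torus $T_p$. By
Lemma~\ref{lemma:torus} it is symplectic for $\omega_s$ and represents
$q[F]+m[R_1]$.

Let $d_p$ be the order of the meridian $uv^{-1}$ in
$\pi_1(E(2)\setminus T_p)$. The relation $(uv^{-1})^{p\ell}=1$ shows
that $d_p$ divides $p\ell$. The homomorphism $\rho$ kills both $w$ and
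$(uv^{-1})^{p\ell}$, so it descends to this group. Hence
\begin{equation}\label{eq:order}
p\mid d_p\qquad\text{and}\qquad d_p\mid p\ell .
\end{equation}

Suppose that a homeomorphism $\varphi$ of $E(2)$ takes $T_p$ onto
$T_{p'}$. Choose an open set $B$ with
$(B,B\cap T_{p'})\cong(\rr^4,\rr^2)$. Then $\varphi$ carries some small
meridian of $T_p$ into $B\setminus T_{p'}$, where it is homotopic to a
power of a meridian of $T_{p'}$. Since $\varphi$ induces an isomorphism
between the fundamental groups of the complements, $d_p$ divides
$d_{p'}$. Now (\ref{eq:order}) gives $p\mid p'\ell$, and since
$\ell\leq N<p$ we conclude that $p=p'$. By the isotopy extension
theorem, the tori $T_p$ are in particular pairwise non-isotopic.
\end{proof}


\section{Generalization to Other Fiber Sums}
\label{sec:generalization}

The argument is not special to the $K3$--surface, or to positive $q$
and $m$.

\begin{theorem}\label{theorem:general}
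Let $(Z,\omega)$ be the symplectic sum of two closed symplectic
$4$-manifolds along symplectic tori of self-intersection $0$ with
simply-connected complements. Define $F$, $R_1$, $R_2$ in the gluing
region as in Section~$\ref{sec:main}$. Then $Z$ carries a closed
$2$-form $\Omega$ with the following property. Let $s=b/a$ be a
sufficiently small rational number in lowest terms, with $a\geq1$, and
let $q,m$ be integers with $aq+bm\geq3$. Then $q[F]+m[R_i]$ contains
infinitely many tori that are symplectic for $\omega+s\,\Omega$ and
pairwise inequivalent under homeomorphisms of $Z$.
\end{theorem}

\begin{proof}
After rescaling $\omega$, the manifold $Z$ satisfies (P1) and (P2).
Sections \ref{sec:tori}--\ref{sec:order} use only these properties and
the inequality $N\geq3$.
\end{proof}

\begin{remark}
Theorem~\ref{theorem:general} applies to $E(n)=E(1)\#_F E(n-1)$ for all
$n\geq2$, and for $a\geq3$ it includes the fiber class $[F]$. It
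complements Theorem~8.1 of \cite{ep:k3} without containing it. That
result needs $b_2^+>1$ for both summands, but asks only that the two
complements have $H^1=0$.
\end{remark}


\begin{thebibliography}{[PPV]}

\bibitem[Au]{auckly} D. Auckly: Topologically knotted Lagrangians in
simply connected four-manifolds, {\it Proc. Amer. Math. Soc.}
{\bf 133} (2005), 885--889.

\bibitem[EP1]{ep1} T. Etg\"u and B.D. Park: Non-isotopic symplectic
tori in the same homology class, {\it Trans. Amer. Math. Soc.}
{\bf 356} (2004). arXiv:math/0212356.

\bibitem[EP2]{ep:k3} T. Etg\"u and B.D. Park: Homologous non-isotopic
symplectic tori in a $K3$--surface, {\it Commun. Contemp. Math.}
{\bf 7} (2005), no.~3. Numbering as in arXiv:math/0305201.

\bibitem[EP3]{ep:note} T. Etg\"u and B.D. Park: A note on fundamental
groups of symplectic torus complements in $4$-manifolds, {\it J. Knot
Theory Ramifications} {\bf 17} (2008).

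\bibitem[FS1]{fs} R. Fintushel and R.J. Stern: Symplectic surfaces in a
fixed homology class, {\it J. Differential Geom.} {\bf 52} (1999),
203--222.

\bibitem[FS2]{fs:tori} R. Fintushel and R.J. Stern: Tori in symplectic
$4$-manifolds, {\it Geom. Topol. Monogr.} {\bf 7} (2004), 311--333.

\bibitem[Go]{gompf} R.E. Gompf: A new construction of symplectic
manifolds, {\it Ann. of Math.} {\bf 142} (1995), 527--595.

\bibitem[HR]{hr} S. Hughes and D. Ruberman: Simple groups and
complements of smooth surfaces in simply connected $4$-manifolds.
arXiv:2402.01921.

\bibitem[KR]{kr} H.J. Kim and D. Ruberman: Smooth surfaces with
non-simply-connected complements, {\it Algebr. Geom. Topol.} {\bf 8}
(2008), 2263--2287.

\bibitem[PPV]{ppv} B.D. Park, M. Poddar and S. Vidussi: Homologous
non-isotopic symplectic surfaces of higher genus, {\it Trans. Amer.
Math. Soc.} {\bf 359} (2007), 2651--2662.

\bibitem[Sm]{smith} I. Smith: Symplectic submanifolds from surface
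fibrations, {\it Pacific J. Math.} {\bf 198} (2001), 197--205.

\bibitem[Vi]{vidussi} S. Vidussi: The isotopy problem for symplectic
$4$-manifolds. arXiv:math/0502004.

\end{thebibliography}
\end{document}
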